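# Partial data uniqueness for the relativistic Schrödinger equation without Carleman estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krishnan and Vashisth proved that the time-dependent vector and scalar potentials of a wave equation are determined, up to gauge, by the final position of solutions and their Neumann data on about half of the boundary. We give a short proof that uses neither Carleman estimates nor exponentially growing solutions. For an oscillating plane wave, a single energy identity forces the unmeasured data to be negligible. The proof also covers two space dimensions, complex potentials, every $T>0$, and domains that are not simply connected.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a bounded open set with $C^2$ boundary and outer unit normal $\nu$. Put $Q=(0,T)\times\Omega$ and $\Sigma=(0,T)\times\partial\Omega$. We write $\nabla=\nabla_x$ and $\Box=\partial_t^2-\Delta$. For $\mathcal A=(A_0,A)$ with $A=(A_1,\dots,A_n)$, let

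$$
L_{\mathcal A,q}=(\partial_t+A_0)^2-\sum_{k=1}^n(\partial_k+A_k)^2+q
=\Box+2A_0\partial_t-2A\cdot\nabla+c, \tag{1}
$$

where $c=q+\partial_tA_0-\operatorname{div}A+A_0^2-A\cdot A$.

Fix $\omega_0\in S^{n-1}$ and an open neighbourhood $\Gamma\subset\partial\Omega$ of $\{x\in\partial\Omega:\nu(x)\cdot\omega_0\le0\}$. Put $G=(0,T)\times\Gamma$. The input-output map is

$$
\Lambda_{\mathcal A,q}:\ \big(u|_{t=0},\ u_t|_{t=0},\ u|_\Sigma\big)\longmapsto\big(\partial_\nu u|_G,\ u|_{t=T}\big),
\qquad L_{\mathcal A,q}u=0\ \text{ in }Q.
$$

It is defined on compatible inputs in $H^1(\Omega)\times L^2(\Omega)\times H^1(\Sigma)$.

**Theorem.** *Let $n\ge2$ and $T>0$. For $j=1,2$, let $\mathcal A^{(j)}\in C_c^\infty(Q;\mathbb C^{1+n})$ and $q_j\in L^\infty(Q)$. If $\Lambda_{\mathcal A^{(1)},q_1}=\Lambda_{\mathcal A^{(2)},q_2}$, then there is $\Phi\in C_c^\infty(Q)$ such that*

$$
\mathcal A^{(1)}-\mathcal A^{(2)}=\nabla_{t,x}\Phi\qquad\text{and}\qquad q_1=q_2 .
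$$

*If the vector potentials are real, so is $\Phi$.*

### Previous results

Isakov [3] recovered a time-dependent $q$, with $\mathcal A=0$, from Cauchy data on all of $\partial Q$. Salazar [12] recovered both potentials from full lateral data over infinite time. Kian proved partial data theorems for $\mathcal A=0$ [5] and for a damping term together with a potential [4].

The theorem above is due to Krishnan and Vashisth [6] when $n\ge3$, $T>\operatorname{diam}\Omega$, $\Omega$ is simply connected and the $\mathcal A^{(j)}$ are real. Stability estimates, again for $n\geq3$, were proved by Senapati [13] and extended to coupled systems by Kumar, Kumar and Sarkar [7].

The proofs in [4, 6, 7, 13] follow the Carleman method of Bukhgeim and Uhlmann [1], and I know of no earlier proof of the theorem of [6] that avoids it. They require:

1. a boundary Carleman estimate with a convexified weight;
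2. a second Carleman estimate in a Sobolev space of negative order, obtained in [6] by semiclassical pseudodifferential calculus;
3. a Hahn–Banach construction of exponentially growing solutions, and of exponentially decaying solutions of the adjoint equation;
4. weighted estimates of the unmeasured boundary terms.

### What is new

The contribution of this paper is a simpler proof, in which these four steps are replaced by the elementary Lemma 1. The hypotheses on $n$, $T$, $\Omega$ and $\mathcal A^{(j)}$ are weakened at no extra cost. Stability is not addressed.

The idea is to send in a plane wave oscillating in $t-\theta\cdot x$ and let $w$ be the difference of the two responses. We multiply the equation for $w$ by $(\partial_t+\theta\cdot\nabla)\bar w$. This derivative does not see the oscillation, so the source term contributes nothing in the high-frequency limit. The unmeasured boundary terms all have the same sign, so each of them tends to zero. We may then argue as if we had full data.

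The other ingredients are classical. Oscillating solutions were used for full data by Rakesh and Symes [11]. The energy identity is of Rellich type [9], and the same multiplier occurs inside the Carleman estimates of [4, 6]. Lemma 2 is the Fourier slice argument for the light ray transform (see [12, 14]), combined with the analytic continuation familiar from limited-angle tomography. The only results we quote on wave equations concern the forward problem.

## 2. The forward problem and two identities

Let $\mathcal E$ be the space of all $w\in C([0,T];H_0^1(\Omega))\cap C^1([0,T];L^2(\Omega))$ such that $w(0)=w_t(0)=0$ and $\Box w\in L^2(Q)$. We use two standard facts.

**(F1)** If $P$ is $\Box$ plus an operator of order at most one with coefficients in $L^\infty(Q)$, then $P:\mathcal E\to L^2(Q)$ is bijective, and

$$
\sup_{0\le t\le T}\big(\|w(t)\|_{H^1(\Omega)}+\|w_t(t)\|_{L^2(\Omega)}\big)+\|\partial_\nu w\|_{L^2(\Sigma)}\le C\|Pw\|_{L^2(Q)} .
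$$

**(F2)** If $w\in\mathcal E$ and $\Box w\in C_c^\infty(Q)$, then $w\in H^2(Q)$.

Fact (F1) is the well-posedness statement that underlies the definition of $\Lambda_{\mathcal A,q}$. See [8] or [9, Ch. I] for $P=\Box$; bounded lower order terms are added by Picard iteration. For (F2), see [2, §7.2.3].

Since $H^1(Q)$ embeds compactly in $L^2(Q)$, (F1) gives the following for sequences in $\mathcal E$:

$$
Pw_\lambda\rightharpoonup0\ \text{ weakly in }L^2(Q)
\quad\Longrightarrow\quad
\|w_\lambda\|_{H^1(Q)}=O(1),\quad \|w_\lambda\|_{L^2(Q)}\to0. \tag{2}
$$

For $\theta\in S^{n-1}$, put

$$
\varphi=t-\theta\cdot x,\qquad D=\nabla+\theta\,\partial_t,\qquad X=\theta\cdot D=\partial_t+\theta\cdot\nabla .
$$

Then $D\varphi=0$, $X\varphi=0$ and $|Xw|\le|Dw|$.

For $w\in\mathcal E$, $v\in C^\infty(\mathbb R^{1+n})$ and $K>0$, we have Green's formula

$$
\int_Q(v\,\Box w-w\,\Box v)=\int_\Omega(vw_t-wv_t)\big|_{t=T}-\int_\Sigma v\,\partial_\nu w \tag{3}
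$$

and the energy identity

$$
2\operatorname{Re}\int_Qe^{-Kt}\,\Box w\,\overline{Xw}
=K\int_Qe^{-Kt}|Dw|^2+e^{-KT}\int_\Omega|Dw(T)|^2-\int_\Sigma e^{-Kt}(\theta\cdot\nu)|\partial_\nu w|^2 . \tag{4}
$$

To verify them, approximate $\Box w$ in $L^2(Q)$ by test functions. By (F1) and (F2), we may then assume $w\in H^2(Q)$, in which case (3) is integration by parts.

For (4), we may also assume that $w$ is real. Since $|Dw|^2=w_t^2+|\nabla w|^2+2w_t\,\theta\cdot\nabla w$, the product rule gives

$$
2\,\Box w\,Xw=\partial_t|Dw|^2+\operatorname{div}\Big[(|\nabla w|^2-w_t^2)\,\theta-2(Xw)\nabla w\Big].
$$

On $\Sigma$ we have $w_t=0$ and $\nabla w=(\partial_\nu w)\nu$. The normal component of the bracket is therefore $-(\theta\cdot\nu)(\partial_\nu w)^2$. Multiplying by $e^{-Kt}$ and integrating over $Q$ gives (4).

## 3. The main lemma

Let

$$
\mathcal N=\{w\in\mathcal E:\ w(T)=0,\ \partial_\nu w|_G=0\},
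\qquad
\Theta=\{\theta\in S^{n-1}:\ \theta\cdot\nu<0\text{ on }\partial\Omega\setminus\Gamma\}.
$$

The space $\mathcal N$ is preserved under multiplication by functions in $C^\infty(\mathbb R^{1+n})$. The set $\Theta$ contains $-\omega_0$, and it is open because $\partial\Omega\setminus\Gamma$ is compact.

The light ray transform of $f\in L^1(\mathbb R^{1+n})$ is

$$
I_\theta f(y)=\int_{\mathbb R}f(t,y+t\theta)\,dt,\qquad y\in\mathbb R^n .
$$

Functions defined only on $Q$ are extended by zero. Throughout, $\lambda\to\infty$ through the positive integers.

**Lemma 1.** *Let $\theta\in\Theta$, and let $P=\Box+b\cdot D+c$ with $b$ and $c$ bounded on $Q$. Suppose that $w_\lambda\in\mathcal N$ and*

$$
e^{-i\lambda\varphi}Pw_\lambda\to f\quad\text{in }L^2(Q).
$$

*Then $I_\theta f=0$ almost everywhere.*

**Proof.** Write $w=w_\lambda$. By the Riemann–Lebesgue lemma, $Pw\rightharpoonup0$ in $L^2(Q)$. By (2), $w$ is bounded in $H^1(Q)$ and tends to $0$ in $L^2(Q)$. Consequently

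$$
e^{-i\lambda\varphi}Xw=X(e^{-i\lambda\varphi}w)
$$

is bounded in $L^2(Q)$ and tends to $0$ as a distribution. Hence it tends to $0$ weakly in $L^2(Q)$.

Fix $K=2\|b\|_\infty+1$. Pairing a strongly convergent sequence with a weakly null one, we get

$$
\int_Qe^{-Kt}\,Pw\,\overline{Xw}
=\int_Qe^{-Kt}\,\big(e^{-i\lambda\varphi}Pw\big)\,\overline{e^{-i\lambda\varphi}Xw}\ \longrightarrow\ 0. \tag{5}
$$

Since $w(T)=0$, we have $|Dw(T)|=|w_t(T)|$. Moreover, $\partial_\nu w=0$ on $G$, and $-\theta\cdot\nu\ge\delta$ on $\Sigma\setminus G$ for some $\delta>0$. Thus (4) and (5) give

$$
\begin{aligned}
K\int_Qe^{-Kt}|Dw|^2&+e^{-KT}\Big(\|w_t(T)\|_{L^2(\Omega)}^2+\delta\|\partial_\nu w\|_{L^2(\Sigma)}^2\Big)\\
&\le2\operatorname{Re}\int_Qe^{-Kt}\,(Pw-b\cdot Dw-cw)\,\overline{Xw}\\
&\le2\|b\|_\infty\int_Qe^{-Kt}|Dw|^2+o(1).
\end{aligned}
$$

By the choice of $K$,

$$
\|Dw\|_{L^2(Q)}+\|w_t(T)\|_{L^2(\Omega)}+\|\partial_\nu w\|_{L^2(\Sigma)}\to0. \tag{6}
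$$

In particular $Pw-\Box w\to0$, so $e^{-i\lambda\varphi}\Box w\to f$ in $L^2(Q)$.

Now let $\chi\in C_c^\infty(\mathbb R^n)$, $m(t,x)=\chi(x-t\theta)$ and $v=e^{-i\lambda\varphi}m$. Since $Xm=0$,

$$
\Box v=e^{-i\lambda\varphi}(\Box m-2i\lambda Xm)=e^{-i\lambda\varphi}\Box m .
$$

So $v$ and $\Box v$ are bounded uniformly in $\lambda$. By (3), (6) and $\|w\|_{L^2(Q)}\to0$,

$$
\int_{\mathbb R^n}\chi\,I_\theta f=\int_Qmf=\lim_{\lambda\to\infty}\int_Qv\,\Box w
=\lim_{\lambda\to\infty}\Big(\int_Qw\,\Box v+\int_\Omega(vw_t)\big|_{t=T}-\int_\Sigma v\,\partial_\nu w\Big)=0 .
$$

As $\chi$ is arbitrary, the lemma follows. ∎

## 4. The light ray transform

We write $\partial_0=\partial_t$.

**Lemma 2.** *Let $n\ge2$, and let $\mathcal B=(B_0,B)\in L^1(\mathbb R^{1+n};\mathbb C^{1+n})$ have compact support. Suppose that $I_\theta(B_0+\theta\cdot B)=0$ for all $\theta$ in a nonempty open subset of $S^{n-1}$. Then $\partial_kB_l=\partial_lB_k$ as distributions, for $0\le k,l\le n$.*

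**Proof.** The Fourier transform $\widehat{\mathcal B}$ is entire. The Fourier transform of $I_\theta(B_0+\theta\cdot B)$ at $\xi\in\mathbb R^n$ equals

$$
(\widehat B_0+\theta\cdot\widehat B)(-\theta\cdot\xi,\ \xi).
$$

For fixed $\xi$, this is a real-analytic function of $\theta$ on the connected manifold $S^{n-1}$. It vanishes on an open set, hence for every $\theta$.

Fix $\zeta=(\tau,\xi)$ with $|\tau|<|\xi|$. For any $\eta\perp\xi$ with $|\eta|^2=1-\tau^2/|\xi|^2$, the unit vectors $\theta_\pm=-\tau\xi/|\xi|^2\pm\eta$ satisfy $-\theta_\pm\cdot\xi=\tau$. Therefore

$$
\widehat B_0(\zeta)+\theta_\pm\cdot\widehat B(\zeta)=0 .
$$

Subtracting the two equations gives $\eta\cdot\widehat B(\zeta)=0$ for all such $\eta$, so $\widehat B(\zeta)=\kappa\xi$ for some $\kappa\in\mathbb C$. Adding them gives $\widehat B_0(\zeta)=\kappa\tau$. Thus the entire functions $\zeta_k\widehat B_l-\zeta_l\widehat B_k$ vanish on the open set $\{|\tau|<|\xi|\}\subset\mathbb R^{1+n}$, and hence identically. ∎

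The continuation in $\theta$ is what allows $n=2$. The two-dimensional example in [10] is not compactly supported, so it does not conflict with the lemma.

## 5. Proof of the theorem

Write $L_j=L_{\mathcal A^{(j)},q_j}$, $\mathcal A=(A_0,A)=\mathcal A^{(1)}-\mathcal A^{(2)}$ and $q=q_1-q_2$. For smooth $\psi$, the first expression in (1) gives the gauge identity

$$
e^{\psi}L_je^{-\psi}=L_{\mathcal A^{(j)}-\nabla_{t,x}\psi,\ q_j}. \tag{7}
$$

**Step 1: plane waves.** Fix $\theta\in\Theta$, and define smooth functions on $\mathbb R^{1+n}$ by

$$
\psi_j(t,x)=\int_0^t(1,\theta)\cdot\mathcal A^{(j)}\big(s,\,x+(s-t)\theta\big)\,ds .
$$

Then $X\psi_j=(1,\theta)\cdot\mathcal A^{(j)}$. So the potential $(B_0,B)=\mathcal A^{(j)}-\nabla_{t,x}\psi_j$ satisfies $B_0=-\theta\cdot B$, which means that $B_0\partial_t-B\cdot\nabla=-B\cdot D$. By (7) and (1),

$$
P_j:=e^{\psi_j}L_je^{-\psi_j}=\Box+b_j\cdot D+c_j
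$$

with $b_j$ and $c_j$ bounded on $Q$. This is the form required in Lemma 1.

Let $U=e^{i\lambda\varphi-\psi_2}$. Let $u_j$ solve $L_ju_j=0$ with the same initial and Dirichlet data as the smooth function $U$, so that $u_j-U\in\mathcal E$. Both $\Box$ and $D$ annihilate $e^{i\lambda\varphi}$, so $L_2U=c_2U$. This tends weakly to $0$ in $L^2(Q)$, by the Riemann–Lebesgue lemma. Hence (2) gives

$$
u_2=e^{i\lambda\varphi-\psi_2}+r_\lambda,\qquad\|r_\lambda\|_{H^1(Q)}=O(1),\qquad\|r_\lambda\|_{L^2(Q)}\to0. \tag{8}
$$

The two input-output maps agree, so $u_2-u_1\in\mathcal N$. Therefore

$$
w_\lambda:=e^{\psi_1}(u_2-u_1)\in\mathcal N,\qquad P_1w_\lambda=e^{\psi_1}(L_1-L_2)u_2. \tag{9}
$$

**Step 2: the vector potential.** Put $\psi=\psi_1-\psi_2$ and $\alpha=A_0+\theta\cdot A=X\psi$. By (1), $L_1-L_2$ equals $2A_0\partial_t-2A\cdot\nabla$ plus a bounded function. So (8) and (9) give

$$
e^{-i\lambda\varphi}P_1\Big(\frac{w_\lambda}{2i\lambda}\Big)\to\alpha e^\psi\quad\text{in }L^2(Q).
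$$

The function $\alpha e^\psi=X(e^\psi)$ is supported in $Q$. By Lemma 1 and the fundamental theorem of calculus,

$$
0=I_\theta\big(X(e^\psi)\big)=e^{I_\theta\alpha}-1 .
$$

Thus the continuous, compactly supported function $I_\theta\alpha$ takes values in $2\pi i\mathbb Z$, and so it is zero. This holds for every $\theta\in\Theta$. By Lemma 2, $\partial_kA_0=\partial_tA_k$ for all $k$. Hence

$$
\Phi(t,x)=\int_0^tA_0(s,x)\,ds
$$

satisfies $\nabla_{t,x}\Phi=\mathcal A$ on $\mathbb R^{1+n}$. It is real if $\mathcal A$ is.

Choose $\varepsilon>0$ and a compact set $\Omega_0\subset\Omega$ with $\operatorname{supp}\mathcal A\subset[\varepsilon,T-\varepsilon]\times\Omega_0$. By its definition, $\Phi$ vanishes if $t<\varepsilon$ or $x\notin\Omega_0$. On the half-space $t>T-\varepsilon$ its gradient vanishes, so it is constant there. Taking $x\notin\Omega_0$ shows that the constant is zero. Thus $\Phi\in C_c^\infty(Q)$.

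**Step 3: the scalar potential.** By (7), multiplication by $e^\Phi$ maps solutions of $L_1u=0$ bijectively to solutions of $L_{\mathcal A^{(2)},q_1}u=0$. It changes neither inputs nor outputs, because $\Phi=0$ near $\partial Q$. We may therefore assume that $\mathcal A^{(1)}=\mathcal A^{(2)}$.

In Step 1 we now have $\psi_1=\psi_2$ and $L_1-L_2=q$. So (8) and (9) give

$$
e^{-i\lambda\varphi}P_1w_\lambda=q\,\big(1+e^{\psi_1-i\lambda\varphi}r_\lambda\big)\to q\quad\text{in }L^2(Q).
$$

By Lemma 1, $I_\theta q=0$ for every $\theta\in\Theta$. Lemma 2, applied to $\mathcal B=(q,0,\dots,0)$, gives $\nabla_xq=0$ on $\mathbb R^{1+n}$. Since $q$ has compact support, $q=0$. ∎
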